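# The five-point theorem for isothermic nets is stable, uniformly in the mesh size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris proved that a circular net is a Moutard net, that is, discrete isothermic, exactly when it has the five-point property. We strengthen this equivalence to an inequality. The distance from a regular circular net to the Moutard nets is at most a constant times its total five-point defect, and the constant does not depend on the mesh size. We also show that every smooth isothermic surface, analytic or not, is approximated by nets with the five-point property. The approximation holds on any compact set, with all derivatives, and has the optimal order $\varepsilon^2$. Both results hold in Möbius, Laguerre and Lie geometry.

## 1. Results

### 1.1 Setting

Let $\langle\cdot,\cdot\rangle$ be a symmetric bilinear form on $\mathbb R^N$, possibly indefinite or degenerate. A dot and $|\cdot|$ denote the Euclidean product and norm. A plane is *spacelike* if the form is positive definite on it.

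A point $f$ lifts to the null vector $\mathbf f=(1,f,\langle f,f\rangle)$ of the quadratic form $(t,x,t')\mapsto\langle x,x\rangle-tt'$. This gives affine charts for the three sphere geometries of [1].

* **Möbius:** the form is Euclidean.
* **Laguerre:** the oriented plane $n\cdot x=d$, with unit normal $n\ne(0,0,1)$, is the point $f=(n_1,n_2,d)/(1-n_3)$. The form is the sum of the squares of the first two coordinates. Then $\mathbf f$ is proportional to $(1-n_3,n_1,n_2,d,1+n_3)$. Circular and isothermic nets, as defined below, correspond to conical and L-isothermic nets.
* **Lie:** the sphere with centre $c$ and signed radius $r$ is $f=(c,r)$, with $\langle f,f\rangle=|c|^2-r^2$.

A *net* is a map $f$ from a subset of $\varepsilon\mathbb Z^2$, with points $x=(u,v)$, to $\mathbb R^N$. Let $S_1,S_2$ be the shifts, $S=S_1S_2$, and $\delta_j=(S_j-1)/\varepsilon$. We write $f_1=S_1f$, $f_{12}=Sf$, $f_{-1}=S_1^{-1}f$, and so on. The discrete $C^k$ norm is
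$$|f|_k=\max_{|\alpha|\le k}\ \max|\delta^\alpha f|,$$
each difference being taken wherever it is defined.

A face is *circular* if its four vertices are distinct and lie on a circle in a spacelike plane. Identifying that plane with $\mathbb C$, the face has the real cross-ratio
$$q=\frac{(f_1-f)(f_{12}-f_2)}{(f_{12}-f_1)(f_2-f)} .$$
For a net with circular faces, define the ratio $\varrho$ at each interior vertex and the *total five-point defect* by
$$\varrho=\frac{q\,q_{-1,-2}}{q_{-1}\,q_{-2}},\qquad \operatorname{def}(f)=\sum_{\text{interior vertices}}|\varrho-1| .$$
The net is *isothermic* if $\operatorname{def}(f)=0$. A *Moutard lift* is a rescaling $y$ of the homogeneous coordinates such that $y+y_{12}\parallel y_1+y_2$. Multiplying $y$ by $(-1)^{v/\varepsilon}$ gives the form $y_{12}-y\parallel y_2-y_1$ used in [1].

The geometric meaning of $\varrho$ is as follows. In Möbius geometry, send a vertex to $\infty$ and let $P_0,\dots,P_3$ be its edge neighbours in a suitable cyclic order. Its diagonal neighbours are then points $(1-t_i)P_i+t_iP_{i+1}$, and $\varrho=\prod t_i/(1-t_i)$. The tetrahedron they span has volume $|\varrho-1|\prod|1-t_i|$ times that of $P_0P_1P_2P_3$. So $|\varrho-1|$ measures the failure of the vertex and its four diagonal neighbours to lie on a sphere.

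### 1.2 Previous results

The main theorem of Bobenko and Suris [1] says that, in general position, a net with planar faces has a Moutard lift exactly when it has the five-point property. They credit Doliwa for this projective characterization. For circular nets they show that the property is equivalent to $\varrho\equiv1$, the cross-ratio condition going back to Bobenko and Pinkall [2].

The theory was developed for general quadrics by Doliwa [3], recast through Koenigs nets in [4], and carried into Lie geometry by Burstall, Cho, Hertrich-Jeromin, Pember and Rossman [5]. These are exact equivalences. I know of no earlier mesh-independent estimate for circular nets that have the five-point property only approximately. The obstacle is that isothermic nets depend very sensitively on their initial data [2, 6].

The passage to smooth surfaces in [1] is formal. The best general theorem I know is that of Bücking and Matthes [6]. It approximates a *real analytic* isothermic surface in $\mathbb R^3$, *near an initial curve*, in $C^1$ and with error $O(\varepsilon)$. They conjecture that second order can be achieved. They later obtained second order, again locally, for minimal surfaces [7]. For conformal maps of the plane see [8, 9].

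### 1.3 New results

Fix a closed rectangle $\Pi$ with sides parallel to the axes, and let $\Pi_\varepsilon=\Pi\cap\varepsilon\mathbb Z^2$. A net is *$M$-regular* if $|f|_{14}\le M$ and the Gram matrix of $\delta_1f,\delta_2f$ with respect to $\langle\cdot,\cdot\rangle$ is at least $M^{-1}I$.

**Theorem 1 (stable five-point theorem).** There are $\varepsilon_0,C>0$, depending only on $M$, $\Pi$ and the form, with the following property. For every $\varepsilon\le\varepsilon_0$ and every $M$-regular circular net $f$ on $\Pi_\varepsilon$, there is an isothermic net $\tilde f$ on all of $\Pi_\varepsilon$, with a Moutard lift, such that
$$|\tilde f-f|_0\le C\operatorname{def}(f),\qquad |\tilde f-f|_3\le C\operatorname{def}(f)^{1/3}.$$

For these nets, the theorem of [1] is the case $\operatorname{def}(f)=0$. No further general position is assumed, so umbilics and spherical pieces are allowed.

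A $C^\infty$ map $f:\Omega\to\mathbb R^N$, with $\Omega\subset\mathbb R^2$ open, is an *isothermic surface* if $E=\langle f_u,f_u\rangle$ and $G=\langle f_v,f_v\rangle$ are positive and
$$\langle f_u,f_v\rangle=0,\qquad f_{uv}\in\operatorname{span}(f_u,f_v),\qquad \partial_u\partial_v\log(E/G)=0 .$$

**Theorem 2 (approximation).** Let $f$ be an isothermic surface and $K\subset\Omega$ any compact set. For all small $\varepsilon$ there are isothermic nets $f^\varepsilon$ on $K\cap\varepsilon\mathbb Z^2$ such that
$$|f^\varepsilon-f|_k\le C_k\,\varepsilon^2\qquad\text{for every }k\ge0 .$$
The cross-ratio of each face is the value of $-E/G$ at its centre. In particular it is $-1$ in conformal coordinates.

Conversely, a smooth immersion with spacelike tangent planes that is locally a $|\cdot|_2$-limit of isothermic nets is isothermic.

Theorem 2 removes analyticity and locality from the approximation result of [6], and attains the order conjectured there. Non-analytic isothermic surfaces are plentiful: surfaces of revolution with non-analytic profile are examples. The nets come from a fixed-point argument, and I do not give a local sampling formula for their initial data.

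The exponent $1$ in the first inequality of Theorem 1 and the order $\varepsilon^2$ in Theorem 2 are optimal (§6.3). The numbers $14$ and $1/3$ are not optimized. Section 7 proves the much easier projective counterpart of Theorem 1.

**Method.** The linearized equations couple a discrete Cauchy–Riemann operator with a discrete wave operator. We impose no initial or boundary data. Instead we build a uniformly bounded right inverse from a Carleman estimate for the adjoint. This duality method is classical [10]; for discrete Carleman estimates in another setting see [11]. We pass to stronger norms by a commutator argument in the style of Beals and Jaffard [12]. The norms are chosen so that the nonlinear terms lose no derivatives.

## 2. Polynomial equations for a face

Put
$$A=\tfrac12\delta_1(1+S_2),\qquad B=\tfrac12\delta_2(1+S_1),\qquad T=\delta_1\delta_2 .$$
With $^*$ denoting the $\ell^2$ adjoint,
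$$A+B=\frac{S-1}{\varepsilon},\quad A-B=\frac{S_1-S_2}{\varepsilon},\quad A^*=-S^{-1}A,\quad B^*=-S^{-1}B,\quad T^*=S^{-1}T. \tag{1}$$
Write $a=Af$, $b=Bf$, $c=Tf$. For real $\lambda,\mu,\kappa$, let $\gamma=(1+\kappa)\varepsilon^2/4$ and define $\Phi=\Phi^\kappa(f,\lambda,\mu)$ by
$$\begin{aligned}
\Phi_1&=(1-\gamma\lambda^2)\langle a,a\rangle-(\kappa-\gamma\mu^2)\langle b,b\rangle,\\
\Phi_2&=(\kappa-\gamma\mu^2)\langle a,b\rangle-\gamma\lambda\mu\langle a,a\rangle,\\
\Phi_3&=c-\lambda a-\mu b .
\end{aligned}$$
Note that $\Phi$ is affine in $\kappa$.

**Lemma 3.** Suppose that on a face $a,b$ span a spacelike plane, $\kappa>0$, and $\varepsilon|\lambda|,\varepsilon|\mu|<2$. Then $\Phi=0$ if and only if $c=\lambda a+\mu b$ and the face is circular with $q=-\kappa$.

*Proof.* Assume $c=\lambda a+\mu b$. The edges $\varepsilon(a\pm\frac\varepsilon2c)$ and $\varepsilon(b\pm\frac\varepsilon2c)$ are nonzero, and the diagonals $\varepsilon(a\pm b)$ are independent. So the vertices are distinct, coplanar and not collinear. They are concyclic exactly when the complex number
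$$q=\frac{a^2-\varepsilon^2c^2/4}{b^2-\varepsilon^2c^2/4} \tag{2}$$
is real. The equation $q=-\kappa$ reads $a^2+\kappa b^2-\gamma c^2=0$. Expanding gives
$$\bar a\bar b\,(a^2+\kappa b^2-\gamma c^2)=\Phi_1\,a\bar b+2\langle b,b\rangle\Phi_2 .$$
Since $a\bar b\notin\mathbb R$, this vanishes exactly when $\Phi_1=\Phi_2=0$. ∎

The next lemma is known for nondegenerate forms [1, 3]. We include a proof that covers all forms.

**Lemma 4.** An isothermic net on a lattice rectangle with negative cross-ratios has a Moutard lift.

*Proof.* Write $q=-\alpha(u)/\beta(v)$ with $\alpha,\beta>0$. Choose $\nu>0$ with
$$\langle f_1-f,f_1-f\rangle=\alpha\nu\nu_1,\qquad \langle f_2-f,f_2-f\rangle=\beta\nu\nu_2 .$$
These equations are compatible around each face because $q^2=\alpha^2/\beta^2$. The null vectors $y=\mathbf f/\nu$ have product $-\alpha/2$ along both $u$-edges of a face, and $-\beta/2$ along both $v$-edges. Hence $y+y_{12}$ and $y_1+y_2$ are both orthogonal to $y_{12}-y$ and to $y_1-y_2$.

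The last two vectors are independent. Otherwise two opposite sides of the face would meet, but the face is convex since $q<0$.

The four lifts span a three-dimensional space. The form is nondegenerate on it, because the Gram matrix of three lifts has zero diagonal and nonzero entries elsewhere. Therefore $y+y_{12}\parallel y_1+y_2$. ∎

## 3. A correction theorem

### 3.1 Norms

Fix $\ell_0>4$. For $0<\varepsilon\le1$, let $\ell$ be the least multiple of $\varepsilon$ with $\ell\ge\ell_0$, and let $\mathbb T=(\varepsilon\mathbb Z/\ell\mathbb Z)^2$. For functions on $\mathbb T$ put $\|g\|^2=\varepsilon^2\sum|g|^2$, and expand
$$g(x)=\sum_\xi\hat g(\xi)e^{i\xi\cdot x},\qquad \xi\in\tfrac{2\pi}{\ell}\mathbb Z^2\big/\tfrac{2\pi}{\varepsilon}\mathbb Z^2 .$$
With $\zeta(t)=|e^{i\varepsilon t}-1|/\varepsilon$, define the weights
$$\omega=1+\zeta(\xi_1)+\zeta(\xi_2),\qquad J=1+\zeta(\xi_1+\xi_2)+\zeta(\xi_1-\xi_2),$$
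$$H=(1+\zeta(\xi_1))(1+\zeta(\xi_2)).$$
The same letters denote the corresponding Fourier multipliers. Each of these weights is even and submultiplicative, since $\zeta$ is even and subadditive.

By (1), $J$ is comparable to $1$ plus the moduli of the symbols of $A$ and $B$. Those two symbols are bounded by $J$ and by $H$, and the symbol of $T$ is bounded by $H$. Uniformly in $\varepsilon$,
$$J\le2\omega,\quad \omega\le H\le\omega^2,\quad \varepsilon^2H\le9,\quad \sum_\xi\omega^{-3}\le C,\quad \sum_\xi(HJ)^{-1}\le C. \tag{3}$$
To check the sums, use $\zeta(t)\ge2|t|/\pi$ for $|t|\le\pi/\varepsilon$. This bounds $\sum\omega^{-3}$ and $\sum H^{-3/2}$. The map $\xi\mapsto(\xi_1+\xi_2,\xi_1-\xi_2)$ is at most two-to-one, so $\sum J^{-3}\le2\sum\omega^{-3}$. Hölder's inequality then gives the last bound.

For a positive weight $m$, let $[g]_m=\sum m|\hat g|$. Then
$$|g|_k\le[g]_{\omega^k},\qquad |\hat g|\le C_k|g|_k\,\omega^{-k},\qquad [g]_{\omega^k}\le C_k|g|_{k+3}. \tag{4}$$
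Call $m$ *$k$-moderate* if $m(\xi+\xi')\le Cm(\xi)\omega(\xi')^k$ uniformly in $\varepsilon$. In that case
$$[gh]_m\le C[g]_m[h]_{\omega^k}. \tag{5}$$
The weights $J^{\pm1}$ and $H^{\pm1}$ are $2$-moderate. For integers $s\ge2$, the weight $m_s:=H\omega^s$ is $(s+2)$-moderate.

Perturbations of $(f,\lambda,\mu)$ are written $U=(w,l_1,l_2)$. Right-hand sides are written $g=(g_1,g_2,g_3)$, with $g_3$ valued in $\mathbb R^N$. Put $\Xi=\operatorname{diag}(1,H,H)$ and $\Theta=\operatorname{diag}(J,J,H)$, and define
$$\|U\|_{X(m)}=[\Xi^{-1}U]_m,\qquad \|g\|_{Y(m)}=[\Theta^{-1}g]_m .$$

### 3.2 Statement

Let $K\subset\mathbb T$ lie in $[2,\ell_0-2]^2$. Let $U_0=(f,\lambda,\mu)$ and $\kappa$ be functions on $\mathbb T$. Assume, for constants $M\ge1$ and $0<\eta\le1$:

* **(H1)** $|(a,b,\lambda,\mu,\kappa)|_{12}\le M$.
* **(H2)** Within distance $\eta$ of $K$, we have $\kappa\ge M^{-1}$, and the Gram matrix of $a,b$ is at least $M^{-1}I$.

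In §§3–5, constants may depend on $\ell_0,\eta,M$ and the form, but never on $\varepsilon$. Constants with index $s$ may also depend on $s$ and on a bound for $|(a,b,\lambda,\mu,\kappa)|_{s+10}$.

**Proposition 5.** There are positive constants $\varepsilon_0,C,\tau_s,C_s$ such that the following holds. If $\varepsilon\le\varepsilon_0$ and $\|g\|_{Y(m_2)}\le\tau_2$, then there is $U$ with
$$\Phi^\kappa(U_0+U)=\Phi^\kappa(U_0)-g\ \text{ on }K,\qquad \|U\|_{X(1)}\le C\|g\|_{Y(1)} .$$
For every $s\ge2$ with $\|g\|_{Y(m_s)}\le\tau_s$, the same $U$ satisfies $\|U\|_{X(m_s)}\le C_s\|g\|_{Y(m_s)}$.

## 4. Estimates for the adjoint

For $\Lambda\ge1$, put $t=u+v$, $\varphi(t)=e^{\Lambda t}$ and $\|z\|_\varphi=\|e^\varphi z\|$. In this section $C$ does not depend on $\Lambda$, while $C_\Lambda$ may. We take $\varepsilon$ so small, depending on $\Lambda$, that $2\Lambda\varepsilon\le1$ and $\varphi$ changes by at most $1$ along each edge in $[0,\ell_0]^2$. Shifts are then bounded for $\|\cdot\|_\varphi$ by an absolute constant.

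**Lemma 6 (Carleman estimates).** Let $z:\varepsilon\mathbb Z^2\to\mathbb C$ be supported in $[1,\ell_0-1]^2$. Let $\sigma$ be real, with $\sigma$ and $\sigma^{-1}$ positive and bounded and $\delta_j\sigma$ bounded, within distance $10\varepsilon$ of the support. Then, with constants depending on these bounds,
$$\|Az\|+\|Bz\|\le C\|(A+i\sigma B)z\|. \tag{6}$$
For $\Lambda\ge\Lambda_0$ and $\varepsilon\le\varepsilon(\Lambda)$, we also have
$$\Lambda\|z\|_\varphi\le2\|\delta_jz\|_\varphi,\qquad \Lambda\|z\|_\varphi\le C\|(A+i\sigma B)z\|_\varphi . \tag{7}$$

*Proof.* For complex numbers $X,Y$,
$$\sigma^{-1}|X+i\sigma Y|^2=\sigma^{-1}|X|^2+\sigma|Y|^2+2\operatorname{Im}(X\bar Y). \tag{8}$$
By (1), $B^*A$ is self-adjoint, so $\sum\operatorname{Im}(Az\,\overline{Bz})=0$. Summing (8) gives (6).

Since $\varphi'\ge\Lambda$ for $t\ge 0$, we have $\|S_jz\|_\varphi\le e^{-\Lambda\varepsilon}\|z\|_\varphi$. The triangle inequality gives the first part of (7).

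For the second part put
$$y=e^\varphi z,\qquad n=\tfrac12(y+Sy),\qquad P=A+B,\qquad Q=A-B=\delta_1-\delta_2 .$$
By (1) and Taylor's formula,
$$e^{\varphi(t+\varepsilon)}Qz=Qy,\qquad e^{\varphi(t+\varepsilon)}Pz=Py-2\varphi'n+O\big(C_\Lambda\varepsilon(|y|+|Sy|)\big).$$
Hence $D:=Ay+i\sigma By-(1+i\sigma)\varphi'n$ satisfies
$$\|D\|\le C\|(A+i\sigma B)z\|_\varphi+C_\Lambda\varepsilon\|y\|. \tag{9}$$

Write $D=X+i\sigma Y$ with $X=Ay-i\sigma\varphi'n$ and $Y=By+i\sigma^{-1}\varphi'n$. Sum (8), discard the two squares on the right, and use $\sum\operatorname{Im}(Ay\,\overline{By})=0$. With $h_\pm=\varphi'\,(\sigma^{-1}\pm\sigma)$, and the dot denoting the real scalar product on $\mathbb C$, we get
$$\sum\sigma^{-1}|D|^2\ge-2\sum\varphi'\,(\sigma^{-1}Ay+\sigma By)\cdot n=-\sum h_+\,Py\cdot n-\sum h_-\,Qy\cdot n .$$

For the first sum, use $2\,Py\cdot n=P|y|^2$ and $\varphi'(t)-\varphi'(t-2\varepsilon)\ge\Lambda\varepsilon\varphi'(t)$. Since $\sigma^{-1}+\sigma\ge2$,
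$$-\sum h_+\,Py\cdot n=\sum\frac{h_+-S^{-1}h_+}{2\varepsilon}|y|^2\ge(\Lambda-C)\sum\varphi'|y|^2 .$$

For the second sum, use the identity $2\,Qy\cdot n=\delta_1(y\cdot S_2y)-\delta_2(y\cdot S_1y)$. Summing by parts and substituting $S_2y=S_1y-\varepsilon Qy$ gives
$$2\sum h_-\,Qy\cdot n=\sum(Q^*h_-)\,y\cdot S_1y-\varepsilon\sum(\delta_1^*h_-)\,y\cdot Qy .$$
The two shifts in $Q^*$ change $t$ by the same amount, so $|Q^*h_-|\le C\varphi'$. Also $|\delta_1^*h_-|\le C_\Lambda$. Altogether,
$$C\|D\|^2\ge(\Lambda-C)\,\varepsilon^2\sum\varphi'|y|^2-C_\Lambda\varepsilon\|y\|\,\|Qy\| .$$
By (6) applied to $y$, we have $\|Qy\|\le C\|D\|+C_\Lambda\|y\|$. Take $\Lambda$ large and then $\varepsilon$ small. Since $\varphi'\ge\Lambda$, we obtain $\Lambda\|y\|\le C\|D\|$. Now (9) finishes the proof. ∎

The derivative $L$ of $\Phi^\kappa$ at $U_0$ is
$$\begin{aligned}
L_1U&=2\langle a,Aw\rangle-2\kappa\langle b,Bw\rangle+\varepsilon^2e_1(Aw,Bw,l_1,l_2),\\
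L_2U&=\kappa\langle b,Aw\rangle+\kappa\langle a,Bw\rangle+\varepsilon^2e_2(Aw,Bw,l_1,l_2),\\
L_3U&=Tw-\lambda Aw-\mu Bw-l_1a-l_2b .
\end{aligned} \tag{10}$$
Here $e_1,e_2$ are linear forms whose coefficients are fixed polynomials in $a,b,\lambda,\mu,\kappa$.

**Lemma 7.** There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every real $p=(p_1,p_2,p_3)$ supported within distance $\eta/2$ of $K$ satisfies
$$\|\Theta p\|\le C\|\Xi L^*p\| .$$

*Proof.* Write $L^*p=(F_0,F_1,F_2)$, corresponding to $(w,l_1,l_2)$. For small $\varepsilon$, all the local expressions below are supported where (H2) holds, and we regard them as functions on $\varepsilon\mathbb Z^2$. Put
$$Z=\|p\|_\varphi+\|\delta_1p_3\|_\varphi+\|\delta_2p_3\|_\varphi,\qquad W=\|F_0\|_\varphi+\|TF_1\|_\varphi+\|TF_2\|_\varphi .$$
Write $g\approx h$ if $\|g-h\|_\varphi\le C(Z+W)$.

We use the discrete Leibniz rule. Moving a coefficient through $A^*$ or $B^*$ produces shifts of the function, with bounded coefficients. Moving it through $T^*$ produces, in addition, shifts of first differences. Also, $\varepsilon^2A^*$, $\varepsilon^2B^*$ and $\varepsilon^2T^*$ are bounded.

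Define $a^\flat$ by $a^\flat\cdot w=\langle a,w\rangle$, and $b^\flat$ likewise. From (10) and $F_0\approx0$ we get
$$V_1\,a^\flat+\kappa V_2\,b^\flat+T^*p_3\approx0, \tag{11}$$
where
$$V_1=2A^*p_1+\kappa B^*p_2,\qquad V_2=A^*p_2-2B^*p_1 .$$
Next, $F_1+a\cdot p_3$ is $\varepsilon^2$ times a bounded combination of $p_1,p_2$. Therefore
$$a\cdot T^*p_3\approx T^*(a\cdot p_3)\approx-T^*F_1\approx0,$$
and similarly $b\cdot T^*p_3\approx0$. Take the dot product of (11) with $a$ and with $b$, and invert the Gram matrix. This gives $V_1\approx0$ and $V_2\approx0$. Then (11) gives $Tp_3\approx0$.

Put $z=2p_1-i\sqrt\kappa\,p_2$. Then
$$(A^*+i\sqrt\kappa\,B^*)z\approx V_1-i\sqrt\kappa\,V_2\approx0 .$$
By (1), $(A+i\sigma B)z\approx0$ with $\sigma=S\sqrt\kappa$.

Apply the second inequality in (7) to $z$. Apply the first to the components of $\delta_1p_3$, $\delta_2p_3$ and $p_3$. Together these give $\Lambda Z\le C(Z+W)$. Fix $\Lambda$ so large that this implies $Z\le W$, and then fix $\varepsilon_0$.

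The weighted and unweighted norms are now uniformly equivalent. So $p$, $\delta_jp_3$, $Tp_3$ and $(A+i\sigma B)z$ all have norm at most $CW$. By (6) the same holds for $Az$ and $Bz$, and hence for $Ap_j$ and $Bp_j$ with $j=1,2$. This says $\|\Theta p\|\le CW$. Finally, $W\le C\|\Xi L^*p\|$. ∎

## 5. Proof of Proposition 5

**Lemma 8.** For $\varepsilon\le\varepsilon_0$ there is a real linear operator $R$, independent of $s$, such that $LRg=g$ on $K$ and
$$\|Rg\|_{X(1)}\le C\|g\|_{Y(1)},\qquad \|Rg\|_{X(m_s)}\le C_s\|g\|_{Y(m_s)}\quad(s\ge2).$$

*Proof.* For an operator $\mathcal P$ on functions on $\mathbb T$, put $\partial_j\mathcal P=(S_j\mathcal PS_j^{-1}-\mathcal P)/\varepsilon$. Write $\mathcal P\in\mathcal O_n$ if the operators $\partial^\alpha\mathcal P$, $|\alpha|\le n$, are uniformly bounded on $\ell^2$. We need three facts.

(a) The class $\mathcal O_n$ is closed under sums, products, adjoints and uniformly bounded inverses. For products and inverses this follows by induction from
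$$\partial_j(\mathcal P\mathcal Q)=(\partial_j\mathcal P)\,S_j\mathcal QS_j^{-1}+\mathcal P\,\partial_j\mathcal Q,\qquad \partial_j(\mathcal P^{-1})=-S_j\mathcal P^{-1}S_j^{-1}(\partial_j\mathcal P)\mathcal P^{-1}.$$

(b) Bounded Fourier multipliers lie in every $\mathcal O_n$. If $m$ is $2$-moderate and $h$ is a function with $|h|_{n+5}$ bounded, then the operator $m^{-1}hm$ lies in $\mathcal O_n$. Indeed, $\partial^\alpha(m^{-1}hm)=m^{-1}(\delta^\alpha h)m$. By Young's inequality its norm is at most $C[\delta^\alpha h]_{\omega^2}$, which is bounded by (4).

(c) An operator in $\mathcal O_{k+3}$ is uniformly bounded for $[\cdot]_m$ whenever $m$ is $k$-moderate. Indeed, $\partial_j$ multiplies the Fourier matrix entry $\mathcal P(\xi,\xi')$ by $(e^{i\varepsilon(\xi_j-\xi_j')}-1)/\varepsilon$. So $|\mathcal P(\xi,\xi')|\le C\omega(\xi-\xi')^{-k-3}$. By (3), it follows that $\sum_\xi m(\xi)|\mathcal P(\xi,\xi')|\le Cm(\xi')$.

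Choose a smooth cutoff $\chi$ equal to $1$ on $K$ and supported within distance $\eta/2$ of $K$. Its derivatives of each order can be bounded in terms of $\eta$ alone. Put
$$\mathcal A=\Theta^{-1}L\,\Xi,\qquad \mathcal B=\Theta^{-1}(1-\chi)\Theta .$$
By (10), each term of $\mathcal A$ has one of two forms, where $h$ is a polynomial in the data:

* $J^{-1}hJ$ times one of the bounded multipliers $J^{-1}A$, $J^{-1}B$, $\varepsilon^2J^{-1}H$;
* $H^{-1}hH$ times one of the bounded multipliers $H^{-1}T$, $H^{-1}A$, $H^{-1}B$, $1$.

So $\mathcal A,\mathcal B\in\mathcal O_{s+5}$, with bounds $C_s$.

For any $r$ we have $r-\mathcal B^*r=\Theta p$, where $p=\chi\Theta^{-1}r$. Lemma 7 gives
$$\|r-\mathcal B^*r\|\le C\|\Xi L^*p\|=C\|\mathcal A^*(r-\mathcal B^*r)\| .$$
Hence $\|r\|\le C(\|\mathcal A^*r\|+\|\mathcal B^*r\|)$. Therefore $\mathcal G=\mathcal A\mathcal A^*+\mathcal B\mathcal B^*$ has a uniformly bounded inverse. Define
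$$R=\Xi\,\mathcal A^*\mathcal G^{-1}\Theta^{-1}.$$
Then
$$LRg=g-(1-\chi)\,\Theta\mathcal B^*\mathcal G^{-1}\Theta^{-1}g,$$
which equals $g$ on $K$. By (a), $\mathcal A^*\mathcal G^{-1}\in\mathcal O_{s+5}$. The estimates now follow from (c). ∎

**The nonlinear terms.** Let $\Psi(U)=\Phi^\kappa(U_0+U)-\Phi^\kappa(U_0)-LU$. Its third component is $-l_1Aw-l_2Bw$. Each of its first two components is the sum of

* a quadratic form in $(Aw,Bw)$, and
* $\varepsilon^2$ times a polynomial in $(Aw,Bw,l_1,l_2)$ without constant or linear terms.

All coefficients are polynomials in the data, so by (4) they are bounded in $[\cdot]_{\omega^{s+2}}$.

For $s\ge2$, both weights $m=m_s/H$ and $m=m_s/J$ satisfy $[gh]_m\le C_s[g]_m[h]_m$. This is clear for $m_s/H=\omega^s$. For the other weight, assume by symmetry that $\omega(\xi')\le\omega(\xi)$. Then
$$\frac{m_s}{J}(\xi+\xi')\le2^s\,\frac{m_s}{J}(\xi)\,H(\xi')J(\xi')\le2^{s+2}\,\frac{m_s}{J}(\xi)\,\frac{m_s}{J}(\xi'),$$
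where the last step uses $J^2\le4\omega^s$.

For every weight $m$ we also have the following bounds:

* $Aw$ and $Bw$ are bounded in $[\cdot]_{m/J}$ by $\|U\|_{X(m)}$;
* $Aw,Bw,l_1,l_2$ are bounded in $[\cdot]_{m/H}$ by $\|U\|_{X(m)}$;
* $\varepsilon^2[h]_{m/J}\le9[h]_{m/H}$, by (3).

Estimate the quadratic forms in $(Aw,Bw)$ with the weight $m_s/J$, and all other terms with the weight $m_s/H$. For $U,U'$ in the unit ball of $X(m_s)$ this gives
$$\|\Psi(U)-\Psi(U')\|_{Y(m_s)}\le C_s\big(\|U\|_{X(m_s)}+\|U'\|_{X(m_s)}\big)\|U-U'\|_{X(m_s)} . \tag{12}$$
Alternatively, use (5). Measure one unknown factor of each monomial with the weight $1/J$ or $1/H$ respectively, and all other factors with $\omega^2$. On the unit ball of $X(m_2)$ this gives
$$\|\Psi(U)\|_{Y(1)}\le C\|U\|_{X(m_2)}\|U\|_{X(1)} . \tag{13}$$

**The fixed point.** By Lemma 8 and (12), the map $U\mapsto-R(g+\Psi(U))$ has Lipschitz constant at most $\frac12$ on a ball of some radius $r_s$ about $0$ in $X(m_s)$. We may take $r_s\le r_2$. The map preserves this ball if $\|g\|_{Y(m_s)}\le\tau_s$, for suitable $\tau_s$. Its fixed point then satisfies $\|U\|_{X(m_s)}\le C_s\|g\|_{Y(m_s)}$.

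Each of these balls lies in the ball for $s=2$, so the fixed points coincide. On $K$ we have $LU+\Psi(U)=-g$, which is the required equation.

Finally, Lemma 8 and (13) give $\|U\|_{X(1)}\le C\|g\|_{Y(1)}+Cr_2\|U\|_{X(1)}$. Choosing $r_2$ small absorbs the last term. ∎

## 6. Proofs of the main theorems

Translate the domain by a lattice vector and choose $\ell_0$ so that it lies in $[3,\ell_0-3]^2$.

### 6.1 Proof of Theorem 1

For a function on a lattice rectangle or on $\mathbb T$, put
$$\|h\|_*=\sum_{\alpha\in\{0,1\}^2}\varepsilon^2\sum|\delta^\alpha h| .$$

**Extension.** Functions on a lattice rectangle with side lengths bounded below extend linearly to $\mathbb T$, with uniform bounds for $\|\cdot\|_*$ and for each $|\cdot|_k$, $k\le14$. To see this, use Hestenes' reflection. In one variable, with endpoint $0$, set
$$h(-j\varepsilon)=\sum_{i=1}^{15}c_i\,h(ij\varepsilon),\qquad\text{where }\sum_ic_i(-i)^k=1\text{ for }0\le k\le14 .$$
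This extends $h$ over a fifteenth of its interval and reproduces polynomials of degree at most $14$.

A $k$-th difference of the extension is a sum of at most $15$ functionals of $h$. Each involves a bounded number of consecutive points and annihilates polynomials of degree less than $k$. So it is a bounded combination of $k$-th differences of $h$, and each of those is used a bounded number of times. This gives both the $\ell^\infty$ and the $\ell^1$ bounds.

The reflection commutes with differences in the other variable. Apply it at all four sides and multiply by a smooth cutoff.

**The data.** Let $K$ be the set of lower left corners of the faces of $\Pi_\varepsilon$. For small $\varepsilon$, the Gram matrix of $a,b$ is at least $(2M)^{-1}I$ on $K$. The faces are planar, so $c=\lambda a+\mu b$. Solving for $\lambda,\mu$ with the Gram matrix shows $|(\lambda,\mu)|_{12}\le C$.

In the plane of a face, $|a/b|\le C$ and $|\operatorname{Im}(a/b)|\ge1/C$. So $(a/b)^2$ stays a fixed distance from $[0,\infty)$. By (2), $q=(a/b)^2+O(\varepsilon^2)$. Since $q$ is real, $\kappa_0:=-q$ is bounded above and below by positive constants. It is a ratio of products of edge lengths, so $|\log\kappa_0|_{12}\le C$.

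Let $(u_0,v_0)$ be the lower left corner of $K$, and define
$$\kappa(u,v)=\frac{\kappa_0(u,v_0)\,\kappa_0(u_0,v)}{\kappa_0(u_0,v_0)},\qquad \theta=\log(\kappa_0/\kappa).$$
Then $\theta$ vanishes on the left and bottom sides of $K$, and $\varepsilon^2T\theta=S\log\varrho$. Since $\varrho\ge1/C$, we have $|\log\varrho|\le C|\varrho-1|$. Summing from those two sides gives
$$\|\theta\|_*\le C\operatorname{def}(f).$$

Extend $f,\lambda,\mu,\kappa$ to $\mathbb T$. Then (H1) holds with a larger constant. The extensions of $a,b,\kappa$ are uniformly Lipschitz, so (H2) holds for some fixed $\eta$.

**The residual.** By Lemma 3, $\Phi^{\kappa_0}(U_0)=0$ on $K$. Now $\Phi$ is affine in $\kappa$, and $\kappa-\kappa_0=\kappa(1-e^\theta)$. Hence on $K$ we have $\Phi^\kappa(U_0)=\theta\,\Gamma$, where $|\Gamma|_{12}\le C$ and the third component of $\Gamma$ is zero.

Let $g$ be the extension of $\theta\Gamma$ from $K$ to $\mathbb T$. Then $\|g\|_*\le C\operatorname{def}(f)$ and $|g|_{12}\le C$. Consequently
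$$|\hat g|\le C\min\big(\operatorname{def}(f)\,H^{-1},\ \omega^{-12}\big)\le C\operatorname{def}(f)^{1/3}\omega^{-8}.$$
By (3), and because $m_2\le\omega^4$,
$$\|g\|_{Y(1)}\le C\operatorname{def}(f),\qquad \|g\|_{Y(m_2)}\le C\operatorname{def}(f)^{1/3}.$$

**Conclusion.** Suppose first that $\operatorname{def}(f)\le d_0$, for a small constant $d_0$. Proposition 5 gives $U$ with $\Phi^\kappa(U_0+U)=0$ on $K$. By (4) and $m_2\ge\omega^3$,
$$|w|_0\le C\operatorname{def}(f),\qquad |w|_3+|l_1|_0+|l_2|_0\le C\operatorname{def}(f)^{1/3}.$$
For small $d_0$ and $\varepsilon$, Lemma 3 applies to $\tilde f=f+w$. So $\tilde f$ is circular with cross-ratios $-\kappa$. These factorize, so $\tilde f$ is isothermic. Lemma 4 gives its Moutard lift.

If $\operatorname{def}(f)>d_0$, let $\tilde f$ be the square grid of mesh $\varepsilon$ in the plane of one face of $f$, starting at a vertex of that face. Then $|\tilde f-f|_3\le C$, and both inequalities hold after enlarging $C$. ∎

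### 6.2 Proof of Theorem 2

Write $f_{uv}=\lambda^0f_u+\mu^0f_v$ and $\kappa^0=E/G$. Let $x^c=x+(\frac\varepsilon2,\frac\varepsilon2)$. Sample $f$ at the lattice points, and put
$$(\lambda,\mu,\kappa)(x)=(\lambda^0,\mu^0,\kappa^0)(x^c).$$
Multiply these functions by a fixed cutoff equal to $1$ near $K$, and regard them as functions on $\mathbb T$. Then (H1) and (H2) hold for $K\cap\varepsilon\mathbb Z^2$, and all higher norms of the data are bounded uniformly in $\varepsilon$.

Near $K$, the quantities $a,b,c$ are central differences about $x^c$. They equal $f_u,f_v,f_{uv}$ at $x^c$ up to $O(\varepsilon^2)$, with all derivatives. Hence $\Phi^\kappa(U_0)=O(\varepsilon^2)$ there, with all differences.

Let $g$ be $\Phi^\kappa(U_0)$ times a second fixed cutoff, supported in this neighbourhood and equal to $1$ on $K$. By (4), $\|g\|_{Y(m_s)}\le C_s\varepsilon^2$ for every $s$.

For small $\varepsilon$, Proposition 5 gives one $U$ with $\Phi^\kappa(U_0+U)=0$ on $K\cap\varepsilon\mathbb Z^2$. For each $s$ it satisfies $\|U\|_{X(m_s)}\le C_s\varepsilon^2$ once $\varepsilon\le\varepsilon_s$. For $\varepsilon>\varepsilon_s$ the same bound, with a larger constant, follows from the case $s=2$, because $\omega\le5/\varepsilon_s$.

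Put $f^\varepsilon=f+w$. The error estimates follow from (4). By Lemma 3, the faces of $f^\varepsilon$ are circular with cross-ratio $-\kappa^0(x^c)$. The centres of the four faces at an interior vertex bound a square contained in $\Omega$. On it $\partial_u\partial_v\log\kappa^0=0$, so $\varrho=1$.

For the converse, work on a small square. Planarity of the faces passes to the limit and gives $f_{uv}\in\operatorname{span}(f_u,f_v)$. By (2), the real cross-ratios converge to $(f_u/f_v)^2$, computed in the tangent plane. Since $f_u/f_v$ is not real, it is purely imaginary. So $\langle f_u,f_v\rangle=0$, and the limit is $-E/G$. The identity $q(u,v)q(u',v')=q(u,v')q(u',v)$ also passes to the limit, and gives $\partial_u\partial_v\log(E/G)=0$. ∎

### 6.3 Optimality

**Theorem 1.** Fix $\varepsilon$. Near the square grid, $\operatorname{def}$ is a Lipschitz function of the vertices that vanishes on isothermic nets. So the distance from $f$ to the isothermic nets is at least $c_\varepsilon\operatorname{def}(f)$ there. Moving a corner of the grid slightly along its circle gives regular circular nets with arbitrarily small positive defect. Hence $\operatorname{def}(f)$ cannot be replaced by a higher power.

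**Theorem 2.** Take $f(z)=z^2$ in the Euclidean plane, near $z=1+i$. By (2), the sampled face with centre $z$ has complex cross-ratio
$$\frac{4z^2+\varepsilon^2}{-4z^2+\varepsilon^2}=-1-\frac{\varepsilon^2}{2z^2}+O(\varepsilon^4).$$
Its imaginary part has exact order $\varepsilon^2$. A small perturbation $w$ changes the cross-ratio by $O(|w|_1)$. So every circular net $f^\varepsilon$ in the plane satisfies $|f^\varepsilon-f|_1\ge c\,\varepsilon^2$.

## 7. The projective case

Without a quadric the problem is hyperbolic, and a direct argument suffices.

Let $f:\Pi_\varepsilon\to\mathbb R^N\subset\mathbb{RP}^N$ have planar faces. Assume $|f|_3\le M$, and that the Euclidean Gram matrix of $\delta_1f,\delta_2f$ is at least $M^{-1}I$. For small $\varepsilon$ we have $c=\lambda a+\mu b$ with $|(\lambda,\mu)|_1\le C$. With $k^\pm=\frac\varepsilon2(\lambda\pm\mu)$, this relation reads
$$(1-k^+)f_{12}+(1+k^+)f=(1+k^-)f_1+(1-k^-)f_2 .$$
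Put $\vartheta^\pm=\log\frac{1+k^\pm}{1-k^\pm}$. Then $(1,f)/\nu$ is a Moutard lift exactly when
$$\nu_{12}/\nu=e^{\vartheta^+},\qquad \nu_2/\nu_1=e^{\vartheta^-}.$$
The cycles of diagonals around interior vertices generate all cycles of diagonals. So such a $\nu$ exists exactly when
$$d:=\vartheta^--\vartheta^-_{-1,-2}+\vartheta^+_{-2}-\vartheta^+_{-1}$$
vanishes at every interior vertex. This is the closedness condition of [4]. By [1], in general position it is the five-point property.

**Theorem 9.** For $\varepsilon\le\varepsilon_0(M,\Pi)$ there is a net $\tilde f$ on $\Pi_\varepsilon$ with a Moutard lift such that $|\tilde f-f|_0\le C(M,\Pi)\sum|d|$.

*Proof.* Set $d=0$ off the interior vertices, and let $D=\sum_{j\ge0}S^{-j}d$. Replacing $\vartheta^-$ by $\vartheta^--D$ makes the closedness condition hold. Let $\tilde\lambda,\tilde\mu$ be the corresponding coefficients.

Since $d=O(\varepsilon^2)$, we have $D=O(\varepsilon)$. So $\tilde\lambda,\tilde\mu$ are bounded, and $h=(\tilde\lambda-\lambda)a+(\tilde\mu-\mu)b$ satisfies $|h|\le C|D|/\varepsilon$. Each value of $d$ enters $D$ on $O(1/\varepsilon)$ faces, so
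$$\varepsilon^2\sum|h|\le C\sum|d| .$$

Solve $T\tilde f=\tilde\lambda A\tilde f+\tilde\mu B\tilde f$ with $\tilde f=f$ on the left and bottom sides. Then $\tilde f$ has a Moutard lift. The difference $w=\tilde f-f$ satisfies $Tw=\tilde\lambda Aw+\tilde\mu Bw+h$. Since $A=\delta_1+\frac\varepsilon2T$ and $B=\delta_2+\frac\varepsilon2T$, for small $\varepsilon$ this gives
$$|Tw|\le C(|\delta_1w|+|\delta_2w|+|h|).$$
Summing from the two sides where $w=0$, we have for every $\Lambda>0$
$$\sum e^{-\Lambda(u+v)}|\delta_jw|\le\Lambda^{-1}\sum e^{-\Lambda(u+v)}|Tw|,$$
where both sums run over the faces. A large fixed $\Lambda$ therefore absorbs the first differences. Hence
$$|w|_0\le\varepsilon^2\sum|Tw|\le C\varepsilon^2\sum|h|\le C\sum|d| .\qquad∎$$

This repair does not in general keep a net on a quadric, which is why Theorem 1 needs §§3–5.

## References

1. A. I. Bobenko, Yu. B. Suris, *Isothermic surfaces in sphere geometries as Moutard nets*, Proc. R. Soc. A 463 (2007); arXiv:math/0610434.
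2. A. I. Bobenko, U. Pinkall, *Discrete isothermic surfaces*, J. Reine Angew. Math. 475 (1996).
3. A. Doliwa, *Generalized isothermic lattices*, J. Phys. A 40 (2007); arXiv:nlin/0611018.
4. A. I. Bobenko, Yu. B. Suris, *Discrete Koenigs nets and discrete isothermic surfaces*, Int. Math. Res. Not. (2009); arXiv:0709.3408.
5. F. E. Burstall, J. Cho, U. Hertrich-Jeromin, M. Pember, W. Rossman, *Discrete Ω-nets and Guichard nets via discrete Koenigs nets*, Proc. London Math. Soc. 126 (2023); arXiv:2008.01447.
6. U. Bücking, D. Matthes, *Constructing solutions to the Björling problem for isothermic surfaces by structure preserving discretization*, in Advances in Discrete Differential Geometry, Springer, 2016; arXiv:1506.07337.
7. U. Bücking, D. Matthes, *Solution of the Björling problem by discrete approximation*, arXiv:2403.13540.
8. O. Schramm, *Circle patterns with the combinatorics of the square grid*, Duke Math. J. 86 (1997).
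9. D. Matthes, *Convergence in discrete Cauchy problems and applications to circle patterns*, Conform. Geom. Dyn. 9 (2005).
10. L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
11. S. Ervedoza, F. de Gournay, *Uniform stability estimates for the discrete Calderón problems*, arXiv:1104.4858.
12. S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
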